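\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\sumstar}{\sideset{}{^\star}\sum}
\newcommand{\meas}{\operatorname{meas}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Twists of $\rm GL(3)$ $L$-functions]{A short proof of the hybrid bound for twists of $\rm GL(3)$ $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lin's subconvex estimate $L(1/2+it,\pi\otimes\chi)\ll_{\pi,\varepsilon}(M(|t|+1))^{3/4-1/36+\varepsilon}$, where $\pi$ is a Hecke--Maass cusp form for $\mathrm{SL}(3,\mathbb Z)$ and $\chi$ is a primitive character of conductor $M$. An elementary covering argument takes the place of the key identity of Holowinsky--Nelson and Lin. The proof handles all $t$ at once, and $M$ need not be prime.
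\end{abstract}

\maketitle

\section{Introduction and statement of results}

To solve the subconvexity problem for a family of $L$-functions is to bound its members on the critical line by a power of the analytic conductor with exponent less than $1/4$. We consider the family
\[
L(s,\pi\otimes\chi)=\sum_{n\geq1}\frac{\lambda(1,n)\chi(n)}{n^s}.
\]
Here $\lambda(m,n)$ are the Fourier coefficients of a fixed Hecke--Maass cusp form $\pi$ for $\mathrm{SL}(3,\mathbb Z)$, with $\lambda(1,1)=1$, and $\chi$ is a primitive character modulo $M$. At $s=1/2+it$ the bound to be beaten is $(M(|t|+1))^{3/4+\varepsilon}$.

The earliest results required $\pi$ to be self-dual. They are due to Li \cite{Li} in the $t$-aspect and, for quadratic $\chi$, to Blomer \cite{Blomer} in the $M$-aspect and Huang \cite{Huang} in both aspects. Munshi treated general $\pi$ by $\delta$-symbol methods, first in $t$ \cite{MunIII} and then for prime $M$ \cite{MunIV,MunTw}. From \cite{MunTw}, Holowinsky and Nelson \cite{HN} extracted an identity for $\chi$ which gives a much shorter proof and saves $M^{1/36}$. Lin \cite{Lin} extended the identity to $\chi(n)n^{-it}$ and saved $(M(|t|+1))^{1/36}$. This method has since been carried over to periodic twists by Kowalski, Lin, Michel and Sawin \cite{KLMS}, and to number fields by Berta \cite{Berta} and Schumacher \cite{Schumacher}. Longer arguments based on the $\delta$-symbol give larger savings: see \cite{Aggarwal,ALM} for the $t$-aspect, Sharma \cite{Sharma} for prime $M$, and Huang and Xu \cite{HX} for the two together.

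Our purpose is to give a simpler proof of Lin's theorem.

\begin{thm}\label{main}
Fix a Hecke--Maass cusp form $\pi$ for $\mathrm{SL}(3,\mathbb Z)$ and $\varepsilon>0$. For every $M\geq1$, every primitive Dirichlet character $\chi$ modulo $M$ and every $t\in\mathbb R$,
\[
L\left(\tfrac12+it,\pi\otimes\chi\right)\ll_{\pi,\varepsilon}(M(|t|+1))^{3/4-1/36+\varepsilon}.
\]
\end{thm}

The case of prime $M$ is \cite[Theorem 1.1]{Lin}. Primality plays no part below.

We expand $\chi(n)n^{-it}$ in additive characters and take absolute values at once. What remains is the integral of a nonnegative function over a union of arcs, so we need only \emph{cover} most of these arcs by convenient intervals. This has the following effects.
\begin{enumerate}
\item There is no key identity, and no oscillatory integral has to be evaluated asymptotically.
\item The dual sum of \cite[\S5]{Lin}, with its correlations of twisted Kloosterman sums and of oscillatory integrals, does not arise. In its place stands the variance of a counting function, computed by orthogonality.
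\item Small $t$ needs no separate proof. In \cite{Lin} the range $|t|<M^\varepsilon$ is referred to \cite{HN}.
\end{enumerate}
We also avoid the bounds for exponential sums to prime power moduli in \cite[Appendix A]{HN}, on which \cite{Lin} depends. The trivial bound at the squarefull part of the modulus costs only a logarithm on average. Apart from textbook analysis and Chebyshev's estimate for primes, we quote only the approximate functional equation, the Hecke relations, the Rankin--Selberg bound, the Voronoi formula and Weil's bound for Kloosterman sums of prime modulus.

\begin{rem}
Several ideas are borrowed. The fractions $p\bar M/r\ell$, the sizes of $p,\ell,r$, and the diagonal equation in Section \ref{secO} all occur in \cite{HN,Lin}. Section \ref{secF} follows the plan of those papers: Voronoi summation, then Cauchy--Schwarz with one factor of the modulus kept outside. That plan goes back to Munshi \cite{MunTw}. That only the size of the Fourier transform of $\chi$ matters was shown in \cite{KLMS}, by means of a key identity. Covering by overlapping intervals with prescribed denominators, up to an error measured in $L^2$, is the idea of Jutila's circle method \cite{Jutila}. Here it is applied to a thin subset of the circle.
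\end{rem}

\subsection*{Notation}
We write $e(x)=e^{2\pi ix}$, and $\|x\|$ is the distance from $x$ to $\mathbb Z$. A star restricts a sum to invertible residues, $\bar x$ is the inverse of such a residue, and $S(u,n;c)=\sum^\star_{x\bmod c}e((u\bar x+nx)/c)$. The squarefull part of $c$, that is, the product of the prime powers $\varpi^j\,\|\,c$ with $j\geq2$, is denoted by $f(c)$. We fix $0<\varepsilon<1/100$ and let implied constants depend on $\pi$ and $\varepsilon$. The relation $A\prec B$ means $A\ll(M(|t|+1))^{O(\varepsilon)}B$, with an absolute constant in the exponent.

\section{An outline of the proof}

This section is only motivation. Put $Q\approx M(|t|+1)$ and consider the critical length $N=Q^{3/2}$. We must save a power of $Q$ in
\[
S(N)\approx\sum_{n\asymp N}\lambda(1,n)\chi(n)n^{-it}.
\]
Fourier inversion bounds $S(N)$ by $Q^{1/2}$ times the mean of $|F(\alpha)|$ over a set $\mathfrak A\subset\mathbb R/\mathbb Z$ of measure about $Q/N$, where
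\[
F(\alpha)\approx\sum_{n\asymp N}\lambda(1,n)e(-n\alpha).
\]
So the mean has to be smaller than $N^{2/3}$. As is pointed out in \cite[\S1]{KLMS}, Miller's uniform bound $N^{3/4+\varepsilon}$ \cite{Miller} does not reach this far. Parseval's identity, however, gives exactly $N^{2/3}$. It therefore disposes of any subset of $\mathfrak A$ whose relative measure is a negative power of $Q$.

The function $F$ varies on the scale $1/N$. We place intervals of that length around the fractions $p\bar M/r\ell$, where $p\asymp P$ and $\ell\asymp L$ are primes and $r\ell\asymp PN/Q$. A point of $\mathfrak A$ lies on average in $K\approx P^2N/Q^2$ intervals, and the variance is at most about $K$. Hence the poorly covered points have relative measure at most about $1/K$, and their contribution $\mathcal O$ is at most about $NK^{-1/2}$.

The contribution $\mathcal F$ of the other points is bounded by $Q^{1/2}$ times the mean of $|F|$ over the fractions. Voronoi summation bounds each value by about $(r\ell)^{3/2}$. For fixed $r$, the Kloosterman sums belonging to different pairs $(p,\ell)$ are nearly orthogonal, and this saves up to $(PL)^{1/2}$ more. The contributions balance at $P=Q^{5/18}$ and $L=Q^{1/9}$.

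\section{Some lemmas}

Conjugating $\pi$ and $\chi$ if necessary, we take $t\geq0$. We may also suppose that $M(t+1)$ is large in terms of $\varepsilon$. Set
\[
Z=(M(t+1))^{\varepsilon},\qquad T=t+Z,\qquad Q=MT.
\]
Then $M(t+1)\leq Q\leq(M(t+1))^{1+\varepsilon}$ and $T\geq Z\geq Q^{\varepsilon/2}\geq4$. Since $3/4-1/36=13/18$, our goal is $L(1/2+it,\pi\otimes\chi)\prec Q^{13/18}$.

\begin{lem}\label{RS}
For $x\geq1$,
\[
\sum_{n\leq x}|\lambda(1,n)|^2\ll x^{1+\varepsilon},\qquad \sum_{m,n\leq x}\frac{|\lambda(n,m)|^2}{mn}\ll x^{\varepsilon}.
\]
\end{lem}

\begin{proof}
The first estimate is the Rankin--Selberg bound (see \cite{Molteni}), valid for every $\varepsilon>0$. We have $\lambda(n,1)=\overline{\lambda(1,n)}$ and the Hecke relation $\lambda(n,m)=\sum_{d\mid(m,n)}\mu(d)\lambda(n/d,1)\lambda(1,m/d)$; see \cite[Chapter 6]{Goldfeld}. By Cauchy--Schwarz and the divisor bound, the second sum is therefore
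\[
\ll x^{\varepsilon/2}\sum_{d\geq1}\frac1{d^2}\Big(\sum_{n\leq x}\frac{|\lambda(1,n)|^2}{n}\Big)^2\ll x^\varepsilon.\qedhere
\]
\end{proof}

For a smooth function $w$ supported in $[1,2]$ with $w^{(j)}\ll_jZ^j$ for all $j\geq0$, put
\[
S(N)=\sum_{n\geq1}\lambda(1,n)\chi(n)n^{-iT}w\Big(\frac nN\Big).
\]

\begin{lem}\label{AFE}
With the supremum taken over such $w$ and over $Q^{13/9}\leq N\leq Q^{3/2+\varepsilon}$,
\[
L\left(\tfrac12+it,\pi\otimes\chi\right)\prec\sup\frac{|S(N)|}{N^{1/2}}+Q^{13/18}.
\]
\end{lem}

\begin{proof}
The analytic conductor is $\asymp(M(t+1))^3$. The approximate functional equation \cite[Theorem 5.3 and Proposition 5.4]{IK} and a smooth partition of unity give
\[
L\left(\tfrac12+it,\pi\otimes\chi\right)\prec1+\sup N^{-1/2}\Big|\sum_n\lambda(1,n)\chi(n)n^{-it}w_0\Big(\frac nN\Big)\Big|,
\]
where $1/2\leq N\leq Q^{3/2+\varepsilon}$ and $w_0$ is supported in $[1,2]$ with $w_0^{(j)}\ll_j1$. The inner sum is $N^{iZ}S(N)$ for the weight $w(x)=x^{iZ}w_0(x)$. When $N<Q^{13/9}$ we use the bound $S(N)\prec N$ from Lemma \ref{RS}.
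\end{proof}

\begin{lem}[Voronoi formula \cite{MS,GL}]\label{voronoi}
Let $(b,c)=1$, $\phi\in C_c^\infty(0,\infty)$ and $\tilde\phi(s)=\int_0^\infty\phi(x)x^{s-1}\,\mathrm dx$. Then
\[
\sum_{n\geq1}\lambda(1,n)e\Big(-\frac{bn}c\Big)\phi\Big(\frac nN\Big)=c\sum_\pm\sum_{m\mid c}\sum_{n\geq1}\frac{\lambda(n,m)}{mn}S\Big(\pm\bar b,n;\frac cm\Big)\Phi_\pm\Big(\frac{m^2nN}{c^3}\Big),
\]
where, for any $\sigma\geq-1/2$,
\[
\Phi_\pm(x)=\frac1{2\pi i}\int_{(\sigma)}x^{-s}\gamma_\pm(s)\tilde\phi(-s)\,\mathrm ds.
\]
The functions $\gamma_\pm$ depend only on $\pi$. They are holomorphic for $\Re s\geq-1/2$, and in vertical strips there they satisfy $\gamma_\pm(s)\ll(1+|s|)^{3\Re s+3/2}$.
\end{lem}

Explicitly, $\gamma_\pm(s)$ is a linear combination of the two functions
\[
\pi^{-3s}\prod_{j=1}^3\frac{\Gamma((1+s+\mu_j+\delta)/2)}{\Gamma((-s-\mu_j+\delta)/2)},\qquad\delta=0,1,
\]
where the Langlands parameters satisfy $\sum\mu_j=0$ and $|\Re\mu_j|<1/2$ \cite{JS}. The stated bound is Stirling's formula.

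\begin{lem}\label{kloost}
Let $(u_1,c_1)=(u_2,c_2)=1$ and $d=[c_1,c_2]$. For $x\geq0$,
\[
\sum_{1\leq n\leq x}\frac{S(u_1,n;c_1)\overline{S(u_2,n;c_2)}}{\sqrt{c_1c_2}}=1_{c_1=c_2}\frac{\lfloor x\rfloor}{d}\sumstar_{y\bmod d}e\Big(\frac{(u_1-u_2)y}d\Big)+O\big(d^{1/2+\varepsilon}f(d)^{1/2}\big).
\]
\end{lem}

\begin{proof}
The numerator on the left is $\sum_{k\bmod d}\mathcal C(k)e(kn/d)$, where
\[
\mathcal C(k)=\sumstar_{\substack{x_1\bmod c_1,\ x_2\bmod c_2\\ x_1/c_1-x_2/c_2\equiv k/d\ (\mathrm{mod}\ 1)}}e\Big(\frac{u_1\bar x_1}{c_1}-\frac{u_2\bar x_2}{c_2}\Big).
\]
For $k=0$ the condition forces $c_1=c_2$ and $x_1=x_2$, which yields the main term. Put $g=(c_1,c_2)$ and let $\omega(d)$ count the primes dividing $d$. We claim that
\begin{equation}\label{Ck}
|\mathcal C(k)|\leq3^{\omega(d)}\big(g\,f(d)\,(k,d)\big)^{1/2}.
\end{equation}
By the Chinese remainder theorem, $\mathcal C(k)$ is a product over the primes $\varpi\mid d$ of sums of the same shape, with $u_1,u_2,k$ multiplied by units. So we may let $d$ be a power of $\varpi$. The sum has at most $c_1c_2/d=g$ terms, which proves \eqref{Ck} unless $c_1=c_2=\varpi$ and $\varpi\nmid k$. In that case $z=x_2\bar x_1$ runs once over the residues other than $0$ and $1$, and $\bar x_1=\bar k(1-z)$, $\bar x_2=\bar k(\bar z-1)$. Thus
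\[
\mathcal C(k)=e\big(\bar k(u_1+u_2)/\varpi\big)S(\bar ku_1,\bar ku_2;\varpi)-1,
\]
and Weil's bound \cite[Theorem 11.11]{IK} gives $|\mathcal C(k)|\leq2\sqrt\varpi+1$. This proves \eqref{Ck}.

For $0<|k|\leq d/2$ we have $\sum_{n\leq x}e(kn/d)\ll d/|k|$. By \eqref{Ck} these $k$ contribute $O(d^{1+\varepsilon}(gf(d))^{1/2})$, and it remains to divide by $\sqrt{c_1c_2}=\sqrt{dg}$.
\end{proof}

The factor $f^{1/2}$ is harmless on average. Every squarefull number has the form $j^2k^3$, so for $x\geq2$
\begin{equation}\label{full}
\sum_{c\leq x}f(c)^{1/2}\leq\sum_{j^2k^3\leq x}\frac{x}{(j^2k^3)^{1/2}}\ll x\log x.
\end{equation}

\section{Reducing $S(N)$ to $\mathcal F$ and $\mathcal O$}

Fix $N$ and $w$ as in Lemma \ref{AFE}. Put $Y=N/Q\geq Q^{4/9}$ and
\[
F(\alpha)=\sum_{n\geq1}\lambda(1,n)e(-n\alpha)w\Big(\frac nN\Big),\qquad F^*(\alpha)=\sup_{|\beta|\leq4/N}|F(\alpha+\beta)|.
\]
Let $\mathfrak A\subset\mathbb R/\mathbb Z$ be the set of points
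\begin{equation}\label{arcs}
\alpha=\frac aM+\frac1{My},\qquad(a,M)=1,\quad Y\leq y\leq20Y.
\end{equation}
The arcs belonging to different classes $a\bmod M$ are disjoint.

\begin{lem}\label{L1}
We have $S(N)\ll NQ^{-1/2}\int_{\mathfrak A}|F(\alpha)|\,\mathrm d\alpha+1$.
\end{lem}

\begin{proof}
Fix a smooth $V$ supported in $[1/2,3]$ and equal to $1$ on $[1,2]$, and let $\kappa(\xi)=\int V(x)x^{-iT}e(\xi x)\,\mathrm dx$. For $N\leq n\leq2N$,
\[
\Big(\frac nN\Big)^{-iT}=\int_{\mathbb R}\kappa(\xi)e\Big(-\frac{n\xi}N\Big)\mathrm d\xi,\qquad\chi(n)=\frac1{\overline{g_\chi}}\ \sumstar_{a\bmod M}\bar\chi(a)e\Big(-\frac{an}M\Big),
\]
where the Gauss sum $g_\chi$ has modulus $M^{1/2}$. Hence
\[
|S(N)|\leq M^{-1/2}\sumstar_{a\bmod M}\int_{\mathbb R}|\kappa(\xi)|\,\Big|F\Big(\frac aM+\frac\xi N\Big)\Big|\,\mathrm d\xi.
\]
If $\xi\notin[T/20,T]$, the phase $2\pi\xi x-T\log x$ has first derivative $\gg T+|\xi|$ in absolute value on $[1/2,3]$, and its higher derivatives are $O(T)$. Integration by parts gives $\kappa(\xi)\ll_A(T+|\xi|)^{-A}$. As $F\prec N$ and $T\geq Q^{\varepsilon/2}$, such $\xi$ contribute $O(1)$. For $\xi\in[T/20,T]$ the second derivative test gives $\kappa(\xi)\ll T^{-1/2}$, and the points $a/M+\xi/N$ sweep out $\mathfrak A$ because $T/N=1/(MY)$.
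\end{proof}

We now choose the intervals that will cover $\mathfrak A$. Let $P$ and $L$ satisfy
\begin{equation}\label{cond}
Q^{1/100}\leq L<P/2,\qquad L^2\leq Y,\qquad PY\leq Q.
\end{equation}
Let $\mathcal P$ and $\mathcal L$ consist of the primes not dividing $M$ in $[P,2P]$ and $[L,2L]$ respectively, and put
\[
R=\frac{PY}L,\qquad\rho=\frac RQ,\qquad K=\rho\,|\mathcal P|\,|\mathcal L|.
\]
Then $1/Q\leq\rho\leq1$. At most $100$ primes of size at least $L$ divide $M$, so Chebyshev's estimate gives
\begin{equation}\label{K}
\frac1K\prec\frac Q{PLR}=\frac Q{P^2Y}.
\end{equation}
Let $\mathcal T$ be the set of triples $(p,\ell,r)$ with
\[
p\in\mathcal P,\qquad\ell\in\mathcal L,\qquad R/4\leq r\leq41R,\qquad(r,pM)=1.
\]
Each triple determines a reduced fraction $p\bar M/r\ell\in\mathbb R/\mathbb Z$, where $M\bar M\equiv1\pmod{r\ell}$. Define
\[
\nu(\alpha)=\#\Big\{(p,\ell,r)\in\mathcal T:\Big\|\alpha-\frac{p\bar M}{r\ell}\Big\|\leq\frac4N\Big\},\qquad\mathfrak E=\Big\{\alpha\in\mathfrak A:\nu(\alpha)<\frac K2\Big\}.
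\]
Inserting the inequality $1_{\mathfrak A}\leq2\nu/K+1_{\mathfrak E}$ into Lemma \ref{L1}, we obtain
\begin{equation}\label{split}
S(N)\ll\mathcal F+\mathcal O+1,
\end{equation}
where
\[
\mathcal F=\frac1{KQ^{1/2}}\sum_{(p,\ell,r)\in\mathcal T}F^*\Big(\frac{p\bar M}{r\ell}\Big),\qquad\mathcal O=\frac N{Q^{1/2}}\int_{\mathfrak E}|F(\alpha)|\,\mathrm d\alpha.
\]

\section{Treatment of $\mathcal O$}\label{secO}

It suffices to show that the poorly covered set is small. This involves neither $\pi$ nor $\chi$.

\begin{lem}\label{cover}
We have $\meas\mathfrak E\prec Q/(PY)^2$.
\end{lem}

\begin{proof}
Let $\Lambda(x)=\max(0,1-|x|)$, with Fourier transform $\hat\Lambda(x)=(\sin\pi x)^2/(\pi x)^2$. For $u\bmod M$ and $y\in\mathbb R$ put
\[
\nu_0(u,y)=\sum_{p\in\mathcal P}\sum_{\ell\in\mathcal L}\ \sum_{\substack{r\in\mathbb Z\\ r\ell\equiv-pu\ (\mathrm{mod}\ M)}}\Lambda\Big(\frac{r-py/\ell}{R/T}\Big).
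\]

We first compare $\nu(\alpha)$ with $\nu_0(\bar a,y)$, for $\alpha$ as in \eqref{arcs}. Consider a nonzero term of $\nu_0(\bar a,y)$. Since $R/2\leq py/\ell\leq40R$ and $T\geq4$, we have $R/4\leq r\leq41R$. The congruence says that $bM-ar\ell=p$ for some integer $b$. As $p\nmid M$, it follows that $(r,M)=1$ and $b\equiv p\bar M\pmod{r\ell}$. Moreover
\[
\Big|\alpha-\frac b{r\ell}\Big|=\frac1M\Big|\frac1y-\frac p{r\ell}\Big|=\frac{|r-py/\ell|}{Mry}\leq\frac4{MTY}=\frac4N.
\]
So the triple $(p,\ell,r)$ is counted by $\nu(\alpha)$ unless $p\mid r$. In that case $\alpha$ is within $4/N$ of the fraction $\bar M/c$ with $c=r\ell/p\leq82Y$. Therefore
\begin{equation}\label{compare}
\nu(\alpha)\geq\nu_0(\bar a,y)\quad\text{outside a set of $\alpha$ of measure }O(Y/N)=O(1/Q).
\end{equation}

Next we bound the variance
\[
\mathcal V=\sum_{u\bmod M}\int_Y^{20Y}|\nu_0(u,y)-K|^2\,\mathrm dy.
\]
Since $R/T=\rho M$, Poisson summation in $r$ gives the absolutely convergent expansion
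\[
\nu_0(u,y)-K=\rho\sum_{p\in\mathcal P}\sum_{\ell\in\mathcal L}\sum_{h\neq0}\hat\Lambda(\rho h)\,e\Big(\frac{hp\bar\ell u}M+\frac{hpy}{M\ell}\Big).
\]
Insert into $\mathcal V$ the weight $\hat\Lambda(y/(40Y))$, which is nonnegative and is $\gg1$ on $[Y,20Y]$. Extend the integral to $\mathbb R$ and open the square. With $D=h_1p_1\ell_2-h_2p_2\ell_1$, the sum over $u$ and the integral over $y$ produce the factor
\[
M\,1_{M\mid D}\cdot40Y\Lambda\Big(\frac{40YD}{M\ell_1\ell_2}\Big).
\]
Because $L^2\leq Y$, this vanishes unless $M\mid D$ and $|D|<M$, that is, unless $D=0$. By Cauchy--Schwarz and the bound for the ternary divisor function $\tau_3$,
\[
\mathcal V\ll MY\rho^2\sum_{n\neq0}\Big(\sum_{hp\ell=n}\hat\Lambda(\rho h)\Big)^2\leq MY\rho^2\sum_{p,\ell}\sum_{h\neq0}\tau_3(|h|p\ell)\hat\Lambda(\rho h)^2\prec MYK.
\]

On $\mathfrak A$ we have $|\mathrm d\alpha/\mathrm dy|\leq1/(MY^2)$. So \eqref{compare} and Chebyshev's inequality give
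\[
\meas\mathfrak E\ll\frac{\mathcal V}{MY^2K^2}+\frac1Q\prec\frac1{KY}+\frac1Q.
\]
The lemma follows from \eqref{K} and $PY\leq Q$.
\end{proof}

By Parseval's identity and Lemma \ref{RS}, $\int_0^1|F|^2\prec N$. Cauchy--Schwarz then gives $\mathcal O\prec N^{3/2}Q^{-1/2}(\meas\mathfrak E)^{1/2}$, and we conclude the following.

\begin{prop}\label{propO}
Under \eqref{cond}, we have $\mathcal O\prec N^{1/2}Q/P$.
\end{prop}

\section{Treatment of $\mathcal F$}\label{secF}

The denominators $c=r\ell$ in $\mathcal F$ satisfy $P<PY/4\leq c\leq C$, where $C=82RL\leq82Q$. Put $X=Z^4C^3/N$.

Let $b/c$ be one of our fractions and let $|\beta|\leq4/N$. We apply Lemma \ref{voronoi} to $F(b/c+\beta)$, taking $\phi(x)=w(x)e(-N\beta x)$. Uniformly in $\beta$ we have $\phi^{(j)}\ll_jZ^j$, so $\tilde\phi(-s)\ll_A(1+|s|/Z)^{-A}$ in vertical strips. Hence $\Phi_\pm(x)\ll_\sigma Z^{5/2}(Z^3/x)^\sigma$ for $\sigma>0$, and in particular
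\[
\Phi_\pm\Big(\frac{m^2nN}{c^3}\Big)\ll_\sigma Z^{5/2-\sigma}\Big(\frac X{m^2n}\Big)^\sigma.
\]
Taking $\sigma$ large in terms of $\varepsilon$ and estimating trivially, we see that the terms with $m^2n>X$ contribute $O(1)$. In the remaining terms we integrate on the line $s=-1/2+i\eta$, where $\gamma_\pm$ is bounded. This gives a bound independent of $\beta$:
\begin{equation}\label{dual}
F^*\Big(\frac bc\Big)\ll1+N^{1/2}\sum_\pm\int_{\mathbb R}\sum_{m\mid c}\bigg|\sum_{n\leq X/m^2}\frac{\lambda(n,m)n^{-i\eta}}{\sqrt{mn}}\,\frac{S(\pm\bar b,n;c/m)}{\sqrt{c/m}}\bigg|\frac{\mathrm d\eta}{(1+|\eta|/Z)^2}.
\end{equation}

Fix $r$, $\eta$ and the sign. Take $c=r\ell$ and $\bar b=M\bar p$ in the sum over $m$ in \eqref{dual}, and let $B(r)$ be its total over all $(p,\ell)$ with $(p,\ell,r)\in\mathcal T$. Replace each absolute value by a factor $z_{m,\ell,p}$ of modulus one, and move the sums over $m$ and $n$ to the outside. Cauchy--Schwarz and Lemma \ref{RS} give
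\[
B(r)^2\prec\sum_{m\geq1}\sum_{n\leq X/m^2}\bigg|\sum_{\substack{\ell\in\mathcal L\\ m\mid r\ell}}\sum_{\substack{p\in\mathcal P\\ p\nmid r}}z_{m,\ell,p}\frac{S(\pm M\bar p,n;r\ell/m)}{\sqrt{r\ell/m}}\bigg|^2.
\]
We open the square and apply Lemma \ref{kloost} with $c_i=r\ell_i/m$.

Main terms occur only for $\ell_1=\ell_2=\ell$. For given $\ell$ and $m$, and with $c=r\ell$, they add up to at most
\[
\frac X{mc}\ \sumstar_{y\bmod c/m}\Big|\sum_pz_{m,\ell,p}\,e\Big(\frac{\pm M\bar p\,my}c\Big)\Big|^2\leq\frac X{mc}\sum_{v\bmod c}\Big|\sum_pz_{m,\ell,p}\,e\Big(\frac{\bar pv}c\Big)\Big|^2\leq X|\mathcal P|.
\]
The last step uses that the primes $p$ are distinct modulo $c$, since $c>P$.

In the error terms, $d=[c_1,c_2]$ divides $[r\ell_1,r\ell_2]$. Thus $d\ll RL^2$ and $f(d)\leq f(r\ell_1)f(r\ell_2)$. In both kinds of term $m$ divides $r\ell_1$, so it takes $\prec1$ values for each $\ell_1$. Altogether
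\[
B(r)\prec(XPL)^{1/2}+(RL^2)^{1/4}P\sum_{\ell\in\mathcal L}f(r\ell)^{1/2},
\]
uniformly in $\eta$.

We sum this over $r$. By \eqref{full} and the divisor bound, $\sum_{r,\ell}f(r\ell)^{1/2}\prec RL$. The integral over $\eta$ costs a factor $O(Z)$, and $NX\prec(RL)^3$. The term $1$ in \eqref{dual} contributes $O(PLR)$, which is absorbed in
\[
\sum_{(p,\ell,r)\in\mathcal T}F^*\Big(\frac{p\bar M}{r\ell}\Big)\prec PLR\bigg(\frac{(RL)^{3/2}}{(PL)^{1/2}}+N^{1/2}(RL^2)^{1/4}\bigg).
\]
Using \eqref{K} and $RL=PN/Q$, we arrive at the following.

\begin{prop}\label{propF}
Under \eqref{cond}, we have
\[
\mathcal F\prec\frac{N^{3/2}P}{QL^{1/2}}+N^{3/4}(QPL)^{1/4}.
\]
\end{prop}

\section{The choice of $P$ and $L$}

Take
\[
P=Q^{5/18},\qquad L=Q^{1/9}.
\]
The conditions \eqref{cond} hold, because $Q$ is large and $Q^{4/9}\leq Y\leq Q^{1/2+\varepsilon}$. From \eqref{split}, Propositions \ref{propO} and \ref{propF}, and $N\leq Q^{3/2+\varepsilon}$, we get
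\[
\frac{S(N)}{N^{1/2}}\prec\frac QP+\frac{Q^{1/2}P}{L^{1/2}}+Q^{5/8}(PL)^{1/4}.
\]
Each of the three terms equals $Q^{13/18}$. Lemma \ref{AFE} now gives
\[
L\left(\tfrac12+it,\pi\otimes\chi\right)\ll(M(|t|+1))^{3/4-1/36+O(\varepsilon)}.
\]
Since $\varepsilon$ can be taken arbitrarily small, this proves Theorem \ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{Aggarwal} K.~Aggarwal. A new subconvex bound for $\rm GL(3)$ $L$-functions in the $t$-aspect. \emph{Int. J. Number Theory}, 17, 2021.

\bibitem{ALM} K.~Aggarwal, W.~H. Leung, and R.~Munshi. Short second moment bound and subconvexity for $\rm GL(3)$ $L$-functions. arXiv:2206.06517.

\bibitem{Berta} F.~Berta. Subconvexity problem on $\rm GL_3$ over number fields: the twist aspect. arXiv:2602.20095.

\bibitem{Blomer} V.~Blomer. Subconvexity for twisted $L$-functions on $\rm GL(3)$. \emph{Amer. J. Math.}, 134(5):1385--1421, 2012.

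\bibitem{Goldfeld} D.~Goldfeld. \emph{Automorphic forms and $L$-functions for the group $\mathrm{GL}(n,\mathbb R)$}. Cambridge University Press, 2006.

\bibitem{GL} D.~Goldfeld and X.~Li. Voronoi formulas on $\mathrm{GL}(n)$. \emph{Int. Math. Res. Not.}, Art. ID 86295, 2006.

\bibitem{HN} R.~Holowinsky and P.~D. Nelson. Subconvex bounds on $\rm GL_3$ via degeneration to frequency zero. \emph{Math. Ann.}, 372(1-2):299--319, 2018.

\bibitem{Huang} B.~Huang. Hybrid subconvexity bounds for twisted $L$-functions on $\rm GL(3)$. arXiv:1605.09487.

\bibitem{HX} B.~Huang and Z.~Xu. Hybrid subconvexity bounds for twists of $\rm GL(3)\times GL(2)$ $L$-functions. \emph{Algebra Number Theory}, 17(10), 2023.

\bibitem{IK} H.~Iwaniec and E.~Kowalski. \emph{Analytic number theory}. Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem{JS} H.~Jacquet and J.~A. Shalika. On Euler products and the classification of automorphic representations. I. \emph{Amer. J. Math.}, 103(3):499--558, 1981.

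\bibitem{Jutila} M.~Jutila. Transformations of exponential sums. In \emph{Proceedings of the Amalfi Conference on Analytic Number Theory (Maiori, 1989)}, pages 263--270. Univ. Salerno, 1992.

\bibitem{KLMS} E.~Kowalski, Y.~Lin, Ph.~Michel, and W.~Sawin. Periodic twists of $\rm GL_3$-automorphic forms. \emph{Forum Math. Sigma}, 8, 2020. arXiv:1905.05080.

\bibitem{Li} X.~Li. Bounds for $\rm GL(3)\times GL(2)$ $L$-functions and $\rm GL(3)$ $L$-functions. \emph{Ann. of Math. (2)}, 173(1):301--336, 2011.

\bibitem{Lin} Y.~Lin. Bounds for twists of $\rm GL(3)$ $L$-functions. \emph{J. Eur. Math. Soc.}, 23:1899--1924, 2021. arXiv:1802.05111.

\bibitem{Miller} S.~D. Miller. Cancellation in additively twisted sums on $\mathrm{GL}(n)$. \emph{Amer. J. Math.}, 128(3):699--729, 2006.

\bibitem{MS} S.~D. Miller and W.~Schmid. Automorphic distributions, $L$-functions, and Voronoi summation for $\rm GL(3)$. \emph{Ann. of Math. (2)}, 164(2):423--488, 2006.

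\bibitem{Molteni} G.~Molteni. Upper and lower bounds at $s=1$ for certain Dirichlet series with Euler product. \emph{Duke Math. J.}, 111(1):133--158, 2002.

\bibitem{MunIII} R.~Munshi. The circle method and bounds for $L$-functions---III: $t$-aspect subconvexity for $\rm GL(3)$ $L$-functions. \emph{J. Amer. Math. Soc.}, 28(4):913--938, 2015.

\bibitem{MunIV} R.~Munshi. The circle method and bounds for $L$-functions---IV: Subconvexity for twists of $\rm GL(3)$ $L$-functions. \emph{Ann. of Math. (2)}, 182(2):617--672, 2015.

\bibitem{MunTw} R.~Munshi. Twists of $\rm GL(3)$ $L$-functions. arXiv:1604.08000.

\bibitem{Schumacher} R.~Schumacher. Subconvexity for $\mathrm{GL}_3(\mathbb A_F)$ $L$-functions. arXiv:2612.44846.

\bibitem{Sharma} P.~Sharma. Subconvexity for $\rm GL(3)\times GL(2)$ twists. \emph{Adv. Math.}, 404, 2022.

\end{thebibliography}
\end{document}
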